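\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\lfrf}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Ergodicity of Markov chains in random environment:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
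\maketitle

\begin{abstract}
Lovas and R\'asonyi proved convergence in total variation and a law of large numbers for Markov chains in a stationary random environment whose drift is contractive on average. We derive both theorems from one deterministic inequality for products of Markov kernels, proved by induction on the number of factors. No coupling, return times or mixing theory are needed. The resulting rate contains the original one. For a constant minorization coefficient it is $e^{-c\sqrt N}$, and an example shows that this order is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Queues with dependent service times and stochastic gradient algorithms fed by dependent data become Markov chains once their input is frozen. For such Markov chains in random environment, Gerencs\'er and R\'asonyi \cite{gr1} obtained limit theorems under drift and minorization conditions, assuming contraction in every state of the environment. Lovas and R\'asonyi \cite[Theorems 2.8 and 2.10]{lr} showed that contraction on average is enough. Their proof takes ten lemmas. It represents the chain by random maps, selects typical trajectories of the environment, estimates the return times of two coupled copies and constructs a random limit measure. The law of large numbers also relies on a moment inequality for $L$-mixing processes.

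Later treatments of this setting are based on coupling as well. Convergence without a rate is obtained in \cite{gr2}, where repeated one-step estimates replace return times, and in \cite{truquet}, where all sublevel sets of the Lyapunov function are small. The work closest to ours is that of Lovas \cite{lovas}, who gets the rate $e^{-c\sqrt N}$ under uniform minorization. Non-uniform minorization is treated in \cite{lt} for strongly mixing environments. Faster rates are known for bounded perturbations of contractions \cite{lrt} and under a random Doeblin condition \cite{hafouta}.

Here we prove both theorems of \cite{lr} in full, including the rate, by working with the kernels alone. Lemma \ref{lem:block} says that a block of steps contracts total variation up to an additive error. This error is linear in the Lyapunov function, so its expectation is controlled directly by the contractivity assumption. Apart from basic measure theory, the only result we quote in this proof is Birkhoff's ergodic theorem.

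We have not found Lemma \ref{lem:block} in the literature, but several ingredients of our argument are known. The case distinction according to the size of $V(x)+V(x')$ is the one used by Hairer and Mattingly \cite{hm} to prove Harris' theorem; see \cite{cm} for a version with signed measures. The reduction to point masses is Dobrushin's \cite{dobrushin}. Cutting time into blocks and absorbing the additive drift term outside the small set are taken from \cite[Lemma 7.5]{lr}. The quantity $\Delta_n$ below is the total variation analogue of the one in the coupling condition of \cite{lovas}, and the tail sums in the proof of Lemma \ref{lem:moment} also occur in \cite{lt}. The centering in the law of large numbers is the usual one for mixingales, see \cite{andrews}.

Section \ref{sec:main} contains the assumptions and the two theorems. Section \ref{sec:ram} states two complements, on which the main results do not depend. All proofs are in Section \ref{sec:proofs}. We do not revisit the applications or the multi-step variant given in \cite{lr}.

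\bigskip
\noindent
{\bf Notations and conventions.} We write $\N=\{0,1,\ldots\}$ and $\N^+=\N\setminus\{0\}$. Empty sums and maxima are $0$, and empty products are $1$. Throughout, $(\X,\B)$ is a standard Borel space and $\M_1$ is the set of probabilities on it. For a finite signed measure $\eta$, put $\eta(f)=\int f\,\dint\eta$ and
\[
\|\eta\|=|\eta|(\X)=\sup_{|f|\le 1}\eta(f).
\]
The metric $\dtv(\mu,\mu')=\|\mu-\mu'\|$ on $\M_1$ is complete and bounded by $2$. Since $\B$ is countably generated, the distance between two random probabilities is a random variable. A Markov kernel $P$ acts on functions by $Pf(x)=\int f(z)P(x,\dint z)$ and on measures by $(\eta P)(f)=\eta(Pf)$, so that $\|\eta P\|\le\|\eta\|$. In a product of kernels, the leftmost factor is the first step in time.

\section{Main results}\label{sec:main}

The environment $Y=(Y_t)_{t\in\Z}$ is a strictly stationary process with values in a measurable space $(\Y,\A)$. Let $Q$ be a probability kernel from $\Y\times\X$ to $\X$, and write $Q(y)$ for the Markov kernel $Q(y,\cdot,\cdot)$. The chain starts at a deterministic point $X_0=x_0$ and satisfies
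\begin{equation}\label{eq:X}
\P(X_{t+1}\in B\mid\F_t)=Q(Y_t,X_t,B)\quad\text{a.s.},\qquad t\in\N,\ B\in\B,
\end{equation}
where $\F_t$ is generated by $X_0,\ldots,X_t$ and the whole process $Y$. The law of $X_t$ is denoted by $\mu_t$.

\begin{assumption}[Drift condition]\label{as:drift}
There are measurable functions $V:\X\to[0,\infty)$, $\ga:\Y\to(0,\infty)$ and $K:\Y\to[1,\infty)$ with
\[
Q(y)V\le\ga(y)V+K(y),\qquad y\in\Y.
\]
\end{assumption}

\begin{assumption}[Long-time contractivity condition]\label{as:LT}
The numbers
\[
b_n:=\E[K(Y_0)\ga(Y_1)\cdots\ga(Y_n)]\in(0,\infty]
\]
satisfy $\bar\ga:=\limsup_{n\to\infty}b_n^{1/n}<1$.
\end{assumption}

\begin{assumption}[Minorization condition]\label{as:minor}
There are $\eps>0$ with $(1+\eps)\bar\ga<1$, a measurable $\alpha:\Y\to[0,1)$ and a probability kernel $\kappa$ from $\Y$ to $\X$ such that
\[
Q(y,x,\cdot)\ge(1-\alpha(y))\kappa(y,\cdot)
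\quad\text{whenever}\quad
V(x)\le R(y):=\frac{2K(y)}{\eps\ga(y)}.
\]
\end{assumption}

\begin{assumption}[Smallness condition]\label{as:small}
For some $0<\theta<1$, we have $\left(\E[\alpha(Y_0)^n]\right)^{1/n^\theta}\to0$ as $n\to\infty$.
\end{assumption}

These are the hypotheses of \cite{lr}, except that Assumption \ref{as:minor} is slightly weaker here: in \cite{lr} one needs $(1+\eps)^2\bar\ga<1$ and $\{V\le R(y)\}\ne\emptyset$.

\begin{theorem}\label{thm:TV}
Suppose that Assumptions \ref{as:drift}--\ref{as:small} hold. Then $\mu_N$ converges in total variation to a probability $\mu_*$ which does not depend on $x_0$. There are $C\ge1$ and $0<\rho<1$, not depending on $x_0$ either, such that
\begin{equation}\label{eq:rate}
\dtv(\mu_N,\mu_*)\le 2\,\E\Big[\max_{0\le i<km}\alpha(Y_i)^k\Big]+C(1+V(x_0))\,k\rho^m
\end{equation}
for all $k,m,N\in\N^+$ with $km\le N$.
\end{theorem}

The estimate of \cite[Theorem 2.8]{lr} is a special case. For $N\ge1$, the first term of its series is already enough.

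\begin{corollary}\label{cor:LR}
Under the same assumptions there are $c,\nu>0$ such that, for all $1/2<\lambda<1$ and $N\in\N$,
\begin{align*}
\dtv(\mu_N,\mu_*)\le 2\sum_{n=N}^\infty\bigg[
&\E\Big(\max_{0\le i<\lfrf{n^{1/3}}^3}\alpha(Y_i)^{\lfrf{n^{1/3}}-1}\Big)\\
&+\bar\ga^{(\lambda-\frac12)\lfrf{n^{1/3}}^2-n^{1/3}}
+cn^{2/3}e^{-\nu n^{1/3}}\bigg].
\end{align*}
\end{corollary}

The next statement is \cite[Theorem 2.10]{lr}.

\begin{theorem}\label{thm:LLN}
Suppose that Assumptions \ref{as:drift}--\ref{as:small} hold and that $Y$ is ergodic. Then, for every bounded measurable $\Phi:\X\to\R$ and every $1\le p<\infty$,
\[
\frac1N\sum_{t=1}^N\Phi(X_t)\to\mu_*(\Phi)\quad\text{in }L^p,\qquad N\to\infty.
\]
\end{theorem}

\section{Ramifications}\label{sec:ram}

The smallness condition matters only for the speed of convergence. Qualitative results without it were obtained under other hypotheses in \cite{gr2,truquet}. In our setting it can be removed with a few more lines.

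\begin{theorem}\label{thm:nosmall}
Theorems \ref{thm:TV} and \ref{thm:LLN} remain true without Assumption \ref{as:small}.
\end{theorem}

If $\alpha$ is constant, the choice $k=m=\lfrf{\sqrt N}$ in \eqref{eq:rate} gives the rate $O(e^{-c\sqrt N})$ of \cite{lovas}, in place of the $O(e^{-cN^{1/3}})$ of \cite{lr}. The exponent $1/2$ cannot be increased.

\begin{theorem}\label{thm:sharp}
There is a chain in an ergodic environment which satisfies Assumptions \ref{as:drift}--\ref{as:small} with $\ga\equiv\alpha\equiv1/2$ and $\eps=1/4$, and for which $\dtv(\mu_N,\mu_*)\ge c\,8^{-\sqrt N}$ for some $c>0$ and all $N\in\N^+$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

We first estimate the effect of one block of $m$ steps. Chaining $k$ blocks then shows that the chain forgets its position at time $s$, uniformly in $s$. Both main theorems follow, because the distribution reached $n$ steps after a restart from a fixed point is a stationary function of the environment. Assumptions \ref{as:drift}--\ref{as:minor} are used throughout.

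\subsection{Preliminary lemmas and notations}

\begin{lemma}\label{lem:block}
Let $m\in\N^+$, $y_1,\ldots,y_m\in\Y$ and $\max_i\alpha(y_i)\le a<1$. Put
\[
P=Q(y_1)\cdots Q(y_m),\qquad G=(1+\eps)^m\ga(y_1)\cdots\ga(y_m).
\]
Then, for all $\mu,\mu'\in\M_1$,
\begin{equation}\label{eq:block}
\|\mu P-\mu'P\|\le a\|\mu-\mu'\|+(1-a)\,G\,\big(\mu(V)+\mu'(V)\big).
\end{equation}
\end{lemma}

\begin{proof}
For any given block, the case of point masses implies the general case. Indeed, let $\mu\ne\mu'$ and take the Jordan decomposition $\mu-\mu'=\eta^+-\eta^-$. Both parts have mass $h=\|\mu-\mu'\|/2$, and $\eta^+\le\mu$, $\eta^-\le\mu'$. For $|f|\le1$, the inequality for point masses gives
\begin{align*}
(\mu-\mu')(Pf)&=\frac1h\iint\big(Pf(x)-Pf(x')\big)\,\eta^+(\dint x)\,\eta^-(\dint x')\\
&\le 2ah+(1-a)\,G\,\big(\eta^+(V)+\eta^-(V)\big),
\end{align*}
and \eqref{eq:block} follows.

We now use induction on $m$. Take $x\ne x'$ and put $w=V(x)+V(x')$, $\zeta=\delta_xQ(y_1)$, $\zeta'=\delta_{x'}Q(y_1)$. We have to show that
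\begin{equation}\label{eq:points}
\|\delta_xP-\delta_{x'}P\|\le 2a+(1-a)Gw.
\end{equation}
If $w\le R(y_1)$, then $\zeta$ and $\zeta'$ both dominate $(1-a)\kappa(y_1,\cdot)$, so the left-hand side is at most $\|\zeta-\zeta'\|\le2a$. If $w>R(y_1)$, then $2K(y_1)<\eps\ga(y_1)w$. Together with $K\ge1$ and the drift condition, this yields
\[
\max\big\{2,\ \zeta(V)+\zeta'(V)\big\}\le\ga(y_1)w+2K(y_1)\le(1+\eps)\ga(y_1)w.
\]
For $m=1$ we get $Gw\ge2$, so the right-hand side of \eqref{eq:points} is at least $2$. For $m>1$, \eqref{eq:points} follows by applying the induction hypothesis \eqref{eq:block} to $y_2,\ldots,y_m$ and the measures $\zeta,\zeta'$.
\end{proof}

For $0\le s\le t$ and $m\in\N^+$, introduce the $\F_0$-measurable objects
\[
P_{s,t}=Q(Y_s)\cdots Q(Y_{t-1}),\qquad G_{t,m}=(1+\eps)^m\ga(Y_t)\cdots\ga(Y_{t+m-1}),
\]
where $P_{s,s}$ is the identity. Iterating \eqref{eq:X} gives, for bounded or non-negative measurable $f$,
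\begin{equation}\label{eq:markov}
\E[f(X_t)\mid\F_s]=P_{s,t}f(X_s).
\end{equation}
Fix $\rho$ with $(1+\eps)\bar\ga<\rho<1$. The next lemma bounds the expectation of the error term in \eqref{eq:block}.

\begin{lemma}\label{lem:moment}
There is $m_0\in\N^+$ such that, for all $m\ge m_0$, $0\le s\le t$ and $x\in\X$,
\[
\E\big[G_{t,m}\,P_{s,t}V(x)\big]\le(1+V(x))\rho^m.
\]
\end{lemma}

\begin{proof}
The drift condition gives $P_{s,t+1}V\le\ga(Y_t)P_{s,t}V+K(Y_t)$, hence
\[
P_{s,t}V(x)\le V(x)\prod_{j=s}^{t-1}\ga(Y_j)+\sum_{i=s}^{t-1}K(Y_i)\prod_{j=i+1}^{t-1}\ga(Y_j).
\]
Multiplication by $G_{t,m}$ extends each product up to $j=t+m-1$. By stationarity and $K\ge1$,
\begin{align*}
\E\big[G_{t,m}\,P_{s,t}V(x)\big]
&\le(1+\eps)^m\Big(V(x)\,b_{m+t-s}+\sum_{i=s}^{t-1}b_{m+t-1-i}\Big)\\
&\le(1+V(x))\,(1+\eps)^m\sum_{n\ge m}b_n.
\end{align*}
Since $\bar\ga<\rho/(1+\eps)<1$, the last sum is at most $(\rho/(1+\eps))^m$ for all large $m$.
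\end{proof}

We now compare the chain with a restart from $x$ at time $s$. Define
\[
\Delta_n(x)=\sup_{s\in\N}\,\E\big\|P_{s,s+n}(X_s,\cdot)-P_{s,s+n}(x,\cdot)\big\|.
\]

\begin{lemma}\label{lem:forget}
For $x\in\X$ and $k,m,n\in\N^+$ with $km\le n$,
\[
\Delta_n(x)\le2\,\E\Big[\max_{0\le i<km}\alpha(Y_i)^k\Big]+\big(2+V(x_0)+V(x)\big)\,k\rho^{m-m_0}.
\]
Under Assumption \ref{as:small}, $\Delta_n(x)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
As $\Delta_n(x)\le2$, we may assume that $m\ge m_0$. Fix $s$, and put $t_j=s+jm$ and
\begin{align*}
d_j&=\big\|P_{s,t_j}(X_s,\cdot)-P_{s,t_j}(x,\cdot)\big\|,\\
H_j&=G_{t_j,m}\big(P_{s,t_j}V(X_s)+P_{s,t_j}V(x)\big).
\end{align*}
By \eqref{eq:markov} and the tower rule, $\E[P_{s,t_j}V(X_s)\mid\F_0]=P_{0,t_j}V(x_0)$. Thus Lemma \ref{lem:moment} gives
\begin{equation}\label{eq:H}
\E H_j\le\big(2+V(x_0)+V(x)\big)\rho^m.
\end{equation}
Let $A=\max_{s\le i<s+km}\alpha(Y_i)$. Lemma \ref{lem:block}, applied pathwise with $a=A$, shows that $d_{j+1}\le Ad_j+H_j$ for $0\le j<k$. Therefore
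\[
d_k\le2A^k+H_0+\cdots+H_{k-1}.
\]
The remaining $n-km$ steps do not increase the distance. Taking expectations, the bound follows from \eqref{eq:H} and stationarity.

For the last claim take $k=m=\lfrf{\sqrt n}$. Then $k\rho^k\to0$, and the expected maximum is at most $k^2\,\E[\alpha(Y_0)^k]\le k^2e^{-k^\theta}$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:TV} and Corollary \ref{cor:LR}}\label{sec:TV}

Let $\mu_n^x=\E[P_{0,n}(x,\cdot)]$ be the law at time $n$ of the chain started from $x$. We have $\E[P_{s,s+n}(x,\cdot)]=\mu_n^x$ by stationarity, and $\E[P_{s,s+n}(X_s,\cdot)]=\mu_{s+n}$ by \eqref{eq:markov}. Hence
\[
\|\mu_{s+n}-\mu_n^x\|\le\Delta_n(x),\qquad s\in\N.
\]
Taking $x=x_0$, we see from Lemma \ref{lem:forget} that $(\mu_n)$ is a Cauchy sequence. Let $\mu_*$ be its limit. Letting $s\to\infty$ gives
\begin{equation}\label{eq:limit}
\|\mu_*-\mu_n^x\|\le\Delta_n(x),\qquad x\in\X.
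\end{equation}
So every starting point leads to the same limit, and \eqref{eq:rate} holds with $C=2\rho^{-m_0}$.

For the corollary, set $\nu=-\log\rho$ and $c=C(1+V(x_0))/\rho$. If $N\ge1$, use \eqref{eq:rate} with $k=m=\lfrf{N^{1/3}}$. Since
\[
\max_{0\le i<k^2}\alpha(Y_i)^k\le\max_{0\le i<k^3}\alpha(Y_i)^{k-1}
\quad\text{and}\quad
k\rho^k\le\rho^{-1}N^{2/3}e^{-\nu N^{1/3}},
\]
the term $n=N$ of the series suffices. If $N=0$, the term $n=1$ suffices, because $ce^{-\nu}\ge1$. \qed

\subsection{Proof of Theorem \ref{thm:LLN}}\label{sec:LLN}

We may assume that $|\Phi|\le1$. The averages are then bounded, so it is enough to prove convergence in $L^1$. Fix $n\in\N^+$ and write $\Phi(X_{s+n})=D_s+U_s+F_s$, where
\begin{align*}
D_s&=\Phi(X_{s+n})-P_{s,s+n}\Phi(X_s),\\
U_s&=P_{s,s+n}\Phi(X_s)-P_{s,s+n}\Phi(x_0),\\
F_s&=P_{s,s+n}\Phi(x_0).
\end{align*}

The variable $D_s$ is $\F_{s+n}$-measurable, $|D_s|\le2$, and $\E[D_s\mid\F_s]=0$ by \eqref{eq:markov}. Hence $\E[D_sD_t]=0$ for $|s-t|\ge n$, and $\E[(N^{-1}\sum_{s=1}^ND_s)^2]\le8n/N$.

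By the definition of $\Delta_n$, we have $\E|U_s|\le\Delta_n(x_0)$.

Finally, $F_s$ is a fixed bounded measurable function of $(Y_s,\ldots,Y_{s+n-1})$, with mean $\mu_n(\Phi)$. By Birkhoff's theorem, $N^{-1}\sum_{s=1}^NF_s\to\mu_n(\Phi)$ in $L^1$. By \eqref{eq:limit}, this limit is within $\Delta_n(x_0)$ of $\mu_*(\Phi)$.

The sums $\sum_{s=1}^N\Phi(X_{s+n})$ and $\sum_{t=1}^N\Phi(X_t)$ differ by at most $2n$. Consequently,
\[
\limsup_{N\to\infty}\E\Big|\frac1N\sum_{t=1}^N\Phi(X_t)-\mu_*(\Phi)\Big|\le2\Delta_n(x_0),
\]
and the right-hand side tends to $0$ as $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:nosmall}}

Assumption \ref{as:small} was used only to show that $\Delta_n(x)\to0$, so we prove this without it. Fix $0<a<1$ and $m\ge m_0$, and keep the notation from the proof of Lemma \ref{lem:forget}. Let $B_j$ be the event that $\alpha(Y_i)>a$ for some $t_j\le i<t_{j+1}$. Using Lemma \ref{lem:block} outside $B_j$, and $d_{j+1}\le d_j\le2$ on $B_j$, we get
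\[
d_{j+1}\le ad_j+(1-a)\big(H_j+2\cdot\ind_{B_j}\big).
\]
Take expectations and iterate. By \eqref{eq:H} and the union bound,
\[
\Delta_n(x)\le2a^{\lfrf{n/m}}+\big(2+V(x_0)+V(x)\big)\rho^m+2m\,\P(\alpha(Y_0)>a).
\]
Let $n\to\infty$, then $a\uparrow1$, and then $m\to\infty$. Since $\alpha(Y_0)<1$, this gives $\Delta_n(x)\to0$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $(M_t,I_t)_{t\in\Z}$ be the stationary Markov chain on $\{(m,i):m\ge1,\ 0\le i<m^2\}$ which moves from $(m,i)$ to $(m,i+1)$ if $i<m^2-1$, and from $(m,m^2-1)$ to $(m',0)$ with probability $3\cdot4^{-m'}$. Its invariant law is $\pi(m,i)=c_04^{-m}$, where $c_0>0$ is a normalizing constant. The chain is irreducible, hence ergodic. Put $Y_t=M_t+4$ if $M_t$ divides $I_t$, and $Y_t=1$ otherwise. Then $Y$ is an ergodic process in $\Y=\N^+$, and
\[
\E[2^{Y_0}]\le c_0\sum_{m\ge1}m^24^{-m}2^{m+4}<\infty.
\]

On $\X=\N$, take $x_0=1$ and
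\[
Q(y,x,\cdot)=
\begin{cases}
\delta_0,&x=0,\\
\frac12\delta_0+\frac12\delta_{\max\{x-1,y\}},&1\le x\le y+4,\\
\delta_{x-1},&x>y+4.
\end{cases}
\]
The drift condition holds with $V(x)=2^x\ind_{\{x\ge1\}}$, $\ga\equiv1/2$ and $K(y)=2^y$, and then $\bar\ga=1/2$. For $\eps=1/4$ we have $R(y)=2^{y+4}$, so the other assumptions hold with $\alpha\equiv1/2$ and $\kappa(y,\cdot)=\delta_0$. Since $0$ is absorbing and the limit does not depend on the starting point, $\mu_*=\delta_0$.

Let $m=\lceil\sqrt N\rceil$, and consider the event $(M_0,I_0)=(m,0)$, which has probability $c_04^{-m}$. Suppose that the chain survives the step taken at time $jm$, where $0\le j<m$. Then $X_{jm+1}\ge m+4$, and so
\[
X_{jm+i}\ge m+5-i>5=Y_{jm+i}+4,\qquad 1\le i<m.
\]
Thus only $m$ of the first $m^2$ steps can lead to absorption, each with conditional probability at most $1/2$. As $N\le m^2$,
\[
\dtv(\mu_N,\mu_*)=2\,\P(X_N\ne0)\ge2c_04^{-m}2^{-m}\ge\frac{c_0}{4}\,8^{-\sqrt N},
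\]
which proves the theorem. \qed

\end{document}
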